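# One finite-difference scheme for all admissible entropies of fourth-order parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each admissible power entropy of a one-dimensional fourth-order parabolic equation, Braukhoff and Jüngel constructed a scheme that dissipates that entropy. We construct a single scheme that dissipates all of them, in the optimal range and including its endpoints. It is second-order consistent, preserves mass and strict positivity, and extends to every space dimension. For the thin-film equation we also give a parameter-free scheme that dissipates the surface energy and all entropies with $3/2\le\alpha+\beta\le3$, in every dimension. Both schemes allow implicit Euler steps of any size. We prove subsequential convergence to weak solutions. This covers the DLSS equation in all dimensions and the thin-film equation for $0<\beta<3$, $d\le3$.

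## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with $\beta\ge0$, consider

$$\partial_tu+\operatorname{div}J=0,\qquad J=u^{\beta+1}(\nabla X+Yp),\tag{1}$$

where $p=\nabla\log u$, $H=\nabla^2\log u$, and

$$X=\operatorname{tr}H+\tfrac{a_1}2|p|^2,\qquad Y=a_2\operatorname{tr}H+a_3|p|^2 .$$

This class contains the following equations.

* **(E1)** The general equation of [1]: $d=1$ and $J=u^\beta u_{xxx}+au^{\beta-1}u_{xx}u_x+bu^{\beta-2}u_x^3$. Here $(a_1,a_2,a_3)=(a+3,0,a+b+1)$.
* **(E2)** The thin-film equation, $J=u^\beta\nabla\Delta u$. Here $(a_1,a_2,a_3)=(2,1,1)$.
* **(E3)** The Derrida–Lebowitz–Speer–Spohn (DLSS) equation, $J=\operatorname{div}(u\nabla^2\log u)$. Here $\beta=0$ and $(a_1,a_2,a_3)=(1,0,0)$.

For $\alpha\in\mathbb R$, define $s_\alpha\ge0$ by $s_\alpha''(u)=u^{\alpha-2}$ and $s_\alpha(1)=s_\alpha'(1)=0$. Put $S_\alpha=\int s_\alpha(u)\,dx$. Throughout,

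$$\gamma=\alpha+\beta .$$

### Previous results

The continuous entropy estimates are due to [2–4] for thin films and to Jüngel and Matthes [5, 6] for (E1) and (E3). For (E1), $S_\alpha$ decreases if

$$K:=-2\gamma^2+(3a+9)\gamma-9(a+b+1)\ge0 .$$

Braukhoff and Jüngel [1] proved that for each such $\alpha\ge0$ there is a spatial discretization, *depending on $\alpha$*, that dissipates $S_\alpha$. They point out this dependence as a drawback. They obtain global positive solutions for $\alpha=0$. For $d\ge2$ they treat (E2) with $(\alpha,\beta)=(0,2)$. They do not prove convergence.

For thin films, the schemes of Zhornitskaya–Bertozzi, Grün–Rumpf and Grün [7–9] dissipate the energy and the single entropy $\gamma=2$, and they converge. For $\beta\ge2$, that entropy is infinite on data with dry regions. Fischer and Matthes [10] obtain estimates in a small range of exponents for a one-dimensional Lagrangian scheme. Grün and Klein [11] discretize a related one-dimensional integration-by-parts formula, at the cost of mass conservation.

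For the one-dimensional DLSS equation, Matthes, Rott, Savaré and Schlichting [12] give a convergent, Hellinger-contractive scheme that dissipates $S_0$, $S_1$ and the Fisher information. A confined version appears in [13]. The multidimensional scheme of Maas and Matthes [14] dissipates $S_1$ and the Fisher information, but comes without a convergence proof. Discretizations in time alone are surveyed in [12].

### What is new

1. One scheme dissipates every $S_\alpha$ with $K\ge0$ for (E1), and it has global positive solutions for all parameters. The same construction works in every dimension (Theorem 1).
2. For (E2), an explicit scheme dissipates the energy together with the whole optimal entropy family, for all $d$ and $\beta$ (Theorem 2).
3. The fully discrete schemes converge for data that may vanish, with no relation between the step sizes (Theorem 3).

To our knowledge, none of these statements was previously available.

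The first scheme uses the classical device of nonlinear artificial viscosity, here of order $h^2$. Its coefficient must exceed a threshold that is independent of the mesh and the data; we do not compute this threshold. We make no claim about Fisher information or Hellinger contraction. The second scheme combines the entropy-consistent means of [7, 8] with upwinding of the mobility (compare [15]), in the spirit of Tadmor's comparison with entropy-conservative fluxes [16].

## 2. Results

### 2.1 Admissible entropies

We use the systematic integration by parts of [5]. Set

$$N_1=|H|^2-(\operatorname{tr}H)^2+\gamma\,(p\cdot Hp-|p|^2\operatorname{tr}H),\qquad N_2=2p\cdot Hp+|p|^2\operatorname{tr}H+\gamma|p|^4 .$$

Then $u^\gamma N_1$ and $u^\gamma N_2$ are the divergences of $u^\gamma(Hp-p\operatorname{tr}H)$ and $u^\gamma|p|^2p$. Hence, for any $c_1,c_2$, smooth positive solutions satisfy $-dS_\alpha/dt=\int u^\gamma\Pi\,dx$, where

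$$\Pi(p,H)=X(\operatorname{tr}H+\gamma|p|^2)-Y|p|^2+c_1N_1+c_2N_2 .$$

Call a bounded set $\mathcal A\subset\mathbb R$ **admissible** if, for each $\alpha\in\mathcal A$, one can choose $(c_1,c_2)$ so that $\Pi\ge0$ for all vectors $p$ and symmetric matrices $H$. We require these pairs to lie in one compact subset of $(0,\frac d{d-1})\times\mathbb R$, with $\frac d{d-1}=\infty$ for $d=1$. Fix such a choice and define

$$k(\alpha)=\min_{|p|=1,\;H}\Pi(p,H),\qquad \Pi_0(p,z)=\min\{\Pi(p,H):\operatorname{diag}H=z\}.$$

**(E1).** The set $\{K\ge0\}$ is admissible. Indeed, $N_1=0$, and $c_2=-\gamma/9-(a+3)/6$ gives

$$\Pi=\Pi_0=\left(z+\tfrac\gamma3p^2\right)^2+\tfrac K9p^4,\qquad z=H.\tag{2}$$

**(E2).** The set $\{3/2\le\gamma\le3\}$ is admissible. The choice $(c_1,c_2)=(2/3,-\gamma/9)$ gives

$$\Pi=\tfrac23\left|H+\tfrac\gamma3p\otimes p\right|^2+\tfrac13\left(\operatorname{tr}H+\tfrac\gamma3|p|^2\right)^2+\tfrac19(3-\gamma)(2\gamma-3)|p|^4 .$$

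**(E3), $d\ge2$.** Let $\alpha_\pm=(\sqrt d\pm1)^2/(d+2)$, as in [6]. Every compact subset of $(\alpha_-,\alpha_+)$ is admissible, with $k>0$. To see this, split $H$ into its trace and trace-free parts, and choose $c_2$ so that the coefficient of $|p|^2\operatorname{tr}H$ vanishes. Then

$$k=\alpha\left(\tfrac12+c_2\right)-\frac{d-1}{4dc_1}(\alpha c_1+2c_2)^2 .$$

As $c_1\uparrow\frac d{d-1}$, we have $c_2\to-\frac d{2(d+2)}$ and $k\to\frac14(\alpha_+-\alpha)(\alpha-\alpha_-)$, locally uniformly in $\alpha$. Note that $1\in(\alpha_-,\alpha_+)$.

### 2.2 The schemes

Let $h=1/N$ with $N\ge3$. Sites are $i\in(\mathbb Z/N\mathbb Z)^d$, and $\nu,\nu'$ range over $\pm e_1,\dots,\pm e_d$. Write

$$L_\mu u_i=u_{i+e_\mu}-2u_i+u_{i-e_\mu},\qquad L=\sum_\mu L_\mu .$$

Given fluxes $F_{ij}=-F_{ji}$ between neighbouring sites, we consider

$$\dot u_i=-h^{-4}\sum_\nu F_{i,i+\nu}(u)\qquad\text{and}\qquad \frac{u_i^n-u_i^{n-1}}\tau=-h^{-4}\sum_\nu F_{i,i+\nu}(u^n).\tag{3}$$

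The discrete entropy and its production are

$$S_\alpha^h=h^d\sum_is_\alpha(u_i),\qquad \mathcal P_\alpha=-h^{d-4}\sum_{\text{edges }ij}F_{ij}\,\big(s_\alpha'(u_j)-s_\alpha'(u_i)\big).$$

For the first system in (3), $dS^h_\alpha/dt=-\mathcal P_\alpha$. For the second, convexity gives

$$S_\alpha^h(u^n)+\tau\mathcal P_\alpha(u^n)\le S_\alpha^h(u^{n-1}).\tag{4}$$

We say that a scheme has **property (P)** if the following hold.

* Its spatial truncation error on smooth positive functions is $O(h^2)$ in the maximum norm.
* For all positive data, the first system in (3) has a unique global positive solution, and the second has a positive solution for every $\tau>0$. Both conserve mass.

**Scheme A.** Put

$$\bar u_{ij}=\frac{u_i+u_j}2,\qquad \xi_{ij}=\frac{u_j-u_i}{\bar u_{ij}}\in(-2,2).$$

At a site $i$, abbreviate $\xi_\nu=\xi_{i,i+\nu}$ and define

$$X_i=\sum_\nu\left(\xi_\nu+\tfrac{a_1}4\xi_\nu^2\right),\qquad Y_i=\sum_\nu\left(a_2\xi_\nu+\tfrac{a_3}2\xi_\nu^2\right).$$

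The flux is

$$F_{ij}=\bar u_{ij}^{\beta+1}\Big[X_j-X_i+\tfrac12\xi_{ij}(Y_i+Y_j)-\kappa\,\xi_{ij}^5\Big].\tag{A}$$

Define $p(i),z(i)\in\mathbb R^d$ by $\xi_{\pm e_\mu}=\pm p_\mu(i)+z_\mu(i)/2$. They approximate $h\nabla\log u$ and $h^2\operatorname{diag}\nabla^2\log u$.

**Theorem 1.** *Let $d\ge1$, let $\mathcal A$ be admissible, and let $0<\varepsilon<1$. There is $\kappa_0$, independent of $h$, $\tau$ and the data, such that for $\kappa\ge\kappa_0$ Scheme A has property (P) and*

$$\mathcal P_\alpha(u)\ge(1-\varepsilon)\,h^{d-4}\sum_iu_i^\gamma\,\Pi_0\big(p(i),z(i)\big)\ge0\tag{5}$$

*for all positive grid functions $u$ and all $\alpha\in\mathcal A$. In particular, for (E1) one scheme dissipates every $S_\alpha$ with $K\ge0$.*

**Scheme B (thin films).** For $x,y>0$ define, by continuity if $x=y$,

$$m_\gamma(x,y)=\frac{\int_x^yr^{\gamma-2}\,dr}{\int_x^yr^{\gamma-\beta-2}\,dr},\qquad m^+=m_3,\qquad m^-=\frac{4xy}{(x+y)^2}\,m_{3/2}.$$

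With $V_{ij}=Lu_j-Lu_i$, set

$$F_{ij}=M_{ij}V_{ij},\qquad M_{ij}=\begin{cases}m^+(u_i,u_j)&\text{if }(u_j-u_i)V_{ij}\le0,\\ m^-(u_i,u_j)&\text{otherwise.}\end{cases}\tag{B}$$

**Theorem 2.** *For all $d\ge1$ and $\beta\ge0$, Scheme B has property (P). The energy $E^h=\frac12h^{d-2}\sum_{\rm edges}(u_j-u_i)^2$ has production $h^{d-6}\sum_{\rm edges}M_{ij}V_{ij}^2$ and satisfies the analogue of (4). Moreover, $\mathcal P_\alpha\ge0$ whenever $3/2\le\gamma\le3$. For $3/2<\gamma<3$ there is $c(\gamma)>0$ such that*

$$\mathcal P_\alpha(u)\ge c(\gamma)\,h^{d-4}\sum_{i,\mu}\big(L_\mu(u^{\gamma/2})_i\big)^2.\tag{6}$$

**Optimality.** No consistent scheme can enlarge the ranges for (E1) and (E2). It suffices to find, when $K<0$, a smooth positive $u$ with $\int u^\gamma\Pi<0$ for the polynomial (2). Then $\mathcal P_\alpha<0$ on the grid values of $u$ for small $h$.

If $\gamma=0$, take $\log u=R\sin2\pi x$ with $R$ large. Otherwise take $u^{\gamma/3}=w=(\delta^2+\sin^2\pi x)^{1/2}$. The two terms in (2) give multiples of $\int ww_{xx}^2$ and $\int w_x^4/w$. As $\delta\to0$, the first integral stays bounded and the second diverges. For (E2), use functions of one variable.

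### 2.3 Convergence

Fix $T>0$ and put $Q=(0,T)\times\mathbb T^d$. Given $u_0\ge0$, let $u^0_i$ be $h$ plus the average of $u_0$ over cell $i$. Let $u_h$ be the piecewise constant interpolant of any positive implicit Euler solution, equal to $u^n$ on $((n-1)\tau,n\tau]$. Let $h,\tau\to0$ with $T/\tau\in\mathbb N$.

When $u^{\gamma/2}\in L^2(0,T;H^2)$, derivatives of $u$ and $\log u$ up to second order are defined on $\{u>0\}$ by the chain rule.

**Theorem 3.**

*(a) Consider Scheme A as in Theorem 1. Suppose some $\alpha\in\mathcal A$ satisfies*

$$k(\alpha)>0,\qquad 1-\frac1d<\alpha<\frac{\beta+4}3,\qquad s_\alpha(u_0)\in L^1 .$$

*Then a subsequence of $u_h$ converges in $L^1(Q)$ to some $u\ge0$ with*

$$u^{\gamma/2}\in L^2(0,T;H^2),\qquad u^{\gamma/4}\in L^4(0,T;W^{1,4}).$$

*The limit is a weak solution of (1): for all smooth $\varphi$ with $\varphi(T)=0$,*

$$\int_Qu\,\partial_t\varphi+\int_{\mathbb T^d} u_0\varphi(0)+\int_{\{u>0\}}u^{\beta+1}\Big[\big(Y-(\beta+1)X\big)\nabla\log u\cdot\nabla\varphi-X\Delta\varphi\Big]=0.\tag{7}$$

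*In particular, $\alpha=1$ covers the DLSS equation in every dimension.*

*(b) Consider Scheme B with $d\le3$, $0<\beta<3$ and $u_0\in H^1$. Then a subsequence of $u_h$ converges in $L^1(Q)$ to some $u\ge0$ with*

$$u\in L^\infty(0,T;H^1),\qquad u^{\gamma/2}\in L^2(0,T;H^2)\quad\text{for all }\max\{\tfrac32,\beta\}<\gamma<3 .$$

*The limit solves $\partial_tu+\operatorname{div}J=0$, $u(0)=u_0$, weakly. Here $J\in L^{4/3}(Q)$ vanishes on $\{u=0\}$ and equals $u^\beta\nabla\Delta u$ on $\{u>0\}$, in the sense that*

$$\chi(u)^2u^{-\beta}J=\nabla\big(\chi(u)^2\Delta u\big)-2\chi(u)\Delta u\,\nabla\chi(u)\tag{8}$$

*in distributions, for every $\chi\in C_c^\infty(0,\infty)$.*

For $d=1$, the regularity in (b) gives a zero contact angle at almost every time, since $u=O(|x-x_0|^{3/\gamma})$ at each zero $x_0$.

## 3. Property (P)

**Consistency.** Evaluate flux (A) on a smooth positive function, along an edge in direction $e_\mu$ with midpoint $x$. The result is smooth in $(x,h)$ and odd in $h$. Hence

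$$F=h^3J_\mu(x)+h^5e(x,h),$$

with $e$ Lipschitz in $x$, uniformly in $h$. Taking differences gives a truncation error $O(h^2)$.

For (B), put $\delta=u_j-u_i$. By symmetry, $m^\pm=\bar u_{ij}^\beta+\delta^2r^\pm(u_i,u_j)$ with $r^\pm$ smooth. Thus

$$F=\bar u^\beta V+\tfrac12(r^++r^-)\delta^2V-\tfrac12(r^+-r^-)\,\delta|\delta|\,|V| .$$

Since $\delta/h$ and $V/h^3$ are smooth in $(x,h)$, the same expansion holds. This formula also shows that (B) is locally Lipschitz in $u$.

**An outflow bound.** Both fluxes are bounded for $0<u\le R$. They also satisfy

$$F_{ij}\le C(\eta,R)\,u_i\qquad\text{if }u\le R\text{ and }u_j\ge\eta>0.\tag{9}$$

For (A), the bracket without its last term is bounded by a constant $C_0$. Take $\kappa_0\ge C_0$. If $u_j\ge3u_i$, then $\xi_{ij}\ge1$ and $F_{ij}\le0$. Otherwise $\bar u_{ij}\le2u_i$, which gives (9).

For (B), the bound is clear if $u_i\ge u_j$. If $u_i<u_j$ and $F_{ij}>0$, then $M_{ij}=m^-\le4R^\beta u_i/\eta$.

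**Existence.** Antisymmetry of the flux gives mass conservation, and hence an upper bound on positive solutions.

Suppose the maximal positive solution of the ODE ends at a finite time. Its derivative is bounded, so it has a limit at that time. The zero set $Z$ of this limit is nonempty and is not the whole grid. Fluxes inside $Z$ cancel, so (9) gives $\frac d{dt}\sum_Zu_i\ge-C\sum_Zu_i$ near the final time. This contradicts $\sum_Zu_i\to0$.

For the implicit step, consider all positive solutions with step sizes in $[0,\tau]$. They lie in the open simplex of fixed mass. Suppose a sequence of them tends to a boundary point with zero set $Z$. Then (9) gives

$$\sum_Zu_i^{n-1}\le(1+C)\sum_Zu_i\to0,$$

which is impossible. So these solutions stay in a compact subset of the simplex. By homotopy to step size zero, the Brouwer degree is one, and a solution exists. ∎

## 4. Proof of Theorem 1

It remains to prove (5). All constants in this section are independent of $u$, $h$, $\kappa$ and $\alpha\in\mathcal A$. This uniformity holds because $(\alpha,c_1,c_2)$ stays in a compact set.

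We shall use the following observation twice. Give variables $x$ weight one and variables $w$ weight two. If a function is smooth near the origin and even in $x$, then

$$\text{it equals its Taylor terms of weight}\le4,\text{ up to }O(|x|^6+|w|^3).\tag{10}$$

Indeed, monomials of weight five are odd in $x$, and monomials of higher weight obey this bound by Young's inequality.

**Step 1: the polynomial $\Pi_0$.** Put

$$m=\frac\gamma2-\frac{c_2}{2c_1},\qquad\lambda=\frac{3\gamma}2-2m,\qquad\zeta=\lambda^2-(\gamma-m)^2 .$$

Expanding $N_1$ and $N_2$ in coordinates, with $z=\operatorname{diag}H$, gives

$$\Pi=\Pi_0+2c_1\sum_{\mu<\mu'}(H_{\mu\mu'}+\lambda p_\mu p_{\mu'})^2,$$

where

$$\begin{aligned}\Pi_0={}&X\Big(\sum_\mu z_\mu+\gamma|p|^2\Big)-Y|p|^2+c_2\sum_\mu(3z_\mu p_\mu^2+\gamma p_\mu^4)\\&-2c_1\sum_{\mu<\mu'}\Big[(z_\mu+mp_\mu^2)(z_{\mu'}+mp_{\mu'}^2)+\zeta p_\mu^2p_{\mu'}^2\Big].\end{aligned}\tag{11}$$

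The part quadratic in $z$ is $c_1|z|^2+(1-c_1)(\sum z_\mu)^2$, which is uniformly positive definite. The minimizer $z^*(p)$ is therefore $O(|p|^2)$, and

$$\Pi_0\ge c\,|z-z^*(p)|^2+k(\alpha)|p|^4.\tag{12}$$

**Step 2: the production as a sum over sites.** For any grid function $\varphi$, collecting the terms at each site gives

$$-\sum_{\rm edges}F_{ij}(\varphi_j-\varphi_i)=\sum_{i,\nu}\bar u_{i,i+\nu}^{\beta+1}(\varphi_{i+\nu}-\varphi_i)\Big(X_i-\tfrac12\xi_\nu Y_i+\tfrac\kappa2\xi_\nu^5\Big).\tag{13}$$

For $\varphi=s_\alpha'(u)$, the factor in front of the last bracket equals $u_i^\gamma\omega(\xi_\nu)$, where

$$\omega(\xi)=(1-\xi/2)^{-\beta-1}\int_1^{(2+\xi)/(2-\xi)}r^{\alpha-2}dr=\xi+\tfrac\gamma2\xi^2+O(\xi^3).$$

The prefactor is at least $2^{-\beta-1}$. The integral is increasing in $\xi$, with derivative bounded below by a positive constant on $[-1,1]$. Hence $\xi\omega(\xi)\ge c\xi^2$ on $(-2,2)$.

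At each site, set

$$\Phi=\sum_\nu\omega(\xi_\nu)\left(X_i-\tfrac12\xi_\nu Y_i\right),\qquad W=\sum_\nu\xi_\nu^5\,\omega(\xi_\nu)\ge c\sum_\nu\xi_\nu^6 .$$

Then

$$h^{4-d}\mathcal P_\alpha=\sum_iu_i^\gamma\left(\Phi+\tfrac\kappa2W\right).\tag{14}$$

**Step 3: an identity on edges.** Let $\psi(\xi)=(1-\xi/2)^{-\gamma}\xi^3\,\mathbf 1_{|\xi|\le1}$. The quantity $u_i^\gamma\psi(\xi_{ij})=\bar u_{ij}^\gamma\xi_{ij}^3\mathbf 1_{|\xi_{ij}|\le1}$ is antisymmetric in $i,j$. Therefore

$$\sum_iu_i^\gamma\sum_\nu\psi(\xi_\nu)=0.\tag{15}$$

**Step 4: an inequality on squares.** This step is empty if $d=1$. Define

$$\rho(\xi,\xi')=\Big[\left(\xi+\tfrac m2\xi^2\right)\left(\xi'+\tfrac m2\xi'^2\right)+\tfrac\zeta4\xi^2\xi'^2\Big]\mathbf 1_{|\xi|,|\xi'|\le1}.$$

At each site, let $R$ be the sum of $\rho(\xi_\nu,\xi_{\nu'})$ over unordered pairs $\nu\perp\nu'$. We claim that

$$\sum_iu_i^\gamma R\ge-C\sum_iu_i^\gamma W.\tag{16}$$

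Regroup the left side by elementary squares of the grid. It suffices to prove, for each square,

$$\sum_{\rm corners}u^\gamma\rho(\xi,\xi')\ge-C\sum_{\rm corners}u^\gamma(\xi^6+\xi'^6),\tag{17}$$

where $\xi,\xi'$ belong to the two sides leaving the corner.

First suppose all four sides have $|\xi|\le\eta_0$, with $\eta_0$ small. Label the corners by $\sigma,\sigma'=\pm1$. After scaling $u$, we may write

$$\log u=\tfrac12(\sigma x+\sigma'y)+\tfrac14\sigma\sigma'w .$$

The logarithmic increments leaving a corner are $\delta=-\sigma(x+\sigma'w/2)$ and $\delta'=-\sigma'(y+\sigma w/2)$, and $\xi=2\tanh(\delta/2)$. Give $x,y$ weight one and $w$ weight two. Up to terms of weight at least five, $u^\gamma(\xi+\frac m2\xi^2)(\xi'+\frac m2\xi'^2)$ equals

$$\delta\delta'\Big[1+\tfrac{\gamma-m}2(\sigma x+\sigma'y)+\tfrac{\sigma\sigma'}4\big((\gamma-m)^2xy+(\gamma-2m)w\big)+C'(x^2+y^2)\Big]$$

for a constant $C'$. Summing over the corners gives $w^2+(3\gamma-4m)xyw+(\gamma-m)^2x^2y^2$. The last term of $\rho$ adds $\zeta x^2y^2$.

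The left side of (17) is even in $(x,y)$, because this sign change permutes the corners. By (10), it equals

$$(w+\lambda xy)^2+O(x^6+y^6+|w|^3).$$

Now $|w|^3\le4|w+\lambda xy|^3+C(x^6+y^6)$. For small $\eta_0$, the square absorbs the cubic term. Since $|x|,|y|\le C\max|\xi|$, (17) follows.

Next suppose some side has $|\xi|>\eta_0$, and consider a corner with $\rho\ne0$. The values of $u$ at its two adjacent corners are within a factor $3$ of its own. One of these two corners is an endpoint of the side with $|\xi|>\eta_0$. Since $\rho$ is bounded, $u^\gamma|\rho|$ is at most a constant times the term $u^\gamma\xi^6$ at that endpoint. This proves (17), and hence (16).

**Step 5: an inequality at sites.** Let $\Psi=\Phi+c_2\sum_\nu\psi(\xi_\nu)-2c_1R$, viewed as a function of $(p,z)$. We claim that

$$\Psi\ge(1-\varepsilon)\Pi_0-CW.\tag{18}$$

The function $\Psi$ is smooth near the origin and even in $p$. Give $p$ weight one and $z$ weight two. Up to higher weights, the sums of $\xi,\xi^2,\xi^3,\xi^4$ over $\nu=\pm e_\mu$ are

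$$z_\mu,\qquad 2p_\mu^2,\qquad 3p_\mu^2z_\mu,\qquad 2p_\mu^4 .$$

Comparison with (11), together with (10), shows that

$$\Psi=\Pi_0+O(|p|^6+|z|^3).$$

If $\max_\nu|\xi_\nu|\le\eta$, then (12) gives $|z|^3\le C\eta\,\Pi_0+C|p|^6$. Also $|p|^6\le CW$. So (18) holds in this region once $\eta$ is fixed small enough. This uses only $k(\alpha)\ge0$, which is why the endpoints are included.

If $\max_\nu|\xi_\nu|>\eta$, then

$$|\Psi|+\Pi_0\le C\Big(1+\sum_\nu|\omega(\xi_\nu)|\Big)\le C_\eta W .$$

For the last inequality, note that $W\ge c\eta^6$, that $\omega$ is bounded on $[-\eta,\eta]$, and that $|\omega(\xi)|\le\eta^{-5}\xi^5\omega(\xi)$ elsewhere. This proves (18).

Combining (14), (15), (16) and (18) gives

$$h^{4-d}\mathcal P_\alpha\ge\sum_iu_i^\gamma\Big[(1-\varepsilon)\Pi_0+\left(\tfrac\kappa2-C\right)W\Big].$$

Taking $\kappa_0\ge2C$ proves (5). ∎

## 5. Proof of Theorem 2

The main ingredient is an exact inequality for four numbers.

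**Lemma 4.** *Let $x_1,\dots,x_4$ be real numbers, indexed cyclically. Put*

$$\epsilon_k=(-1)^{k+1},\qquad w=\sum_k\epsilon_kx_k,\qquad P_k=(x_{k+1}-x_k)(x_{k-1}-x_k).$$

*Let $f$ be concave and $C^2$ on $I=[\min x_k,\max x_k]$, and let $G'=f$. Then*

$$\mathcal Q(f):=3w\sum_k\epsilon_kG(x_k)-\sum_kf(x_k)\left(P_k+\tfrac12w^2\right)\ge0 .$$

*If $x_2=x_4$, then moreover*

$$\mathcal Q(f)\ge\tfrac1{12}(x_1-x_2)^4\min(-f''),$$

*where the minimum is taken between $x_1$ and $x_2$.*

*Proof.* Put $T_k=P_k+\frac12w^2-\frac32\epsilon_kwx_k$, $s=x_1+x_3$ and $r=-(x_2+x_4)$. Expansion gives $\sum_kP_k=w^2$ and

$$\begin{aligned}
T_1&=x_2x_4+x_1r+\tfrac12(w-x_1)(w-2x_1),&&\text{(i)}\\
x_1T_1+x_3T_3&=s\,x_2x_4+\tfrac12r\,(2s^2+sr-x_1^2-x_3^2),&&\text{(ii)}\\
x_1T_1+x_2T_2&=\tfrac12(x_1+x_2)(x_3-x_4)^2-\tfrac12(x_3+x_4)(x_1-x_2)^2.&&\text{(iii)}
\end{aligned}$$

Adding (iii) to its shift by two indices gives $\sum_kx_kT_k=0$. Hence $\mathcal Q$ vanishes on affine functions. On $I$ we have

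$$f(x)=\text{affine}+\tfrac12\int_I\big(-f''(y)\big)\big(-|x-y|\big)\,dy.\tag{19}$$

So it suffices to treat $f=-|\cdot-y|$, and by translation we may take $y=0$. In that case

$$\mathcal Q(-|\cdot|)=\sum_k|x_k|T_k=2\sum_{x_k>0}x_kT_k .$$

This quantity is invariant under cyclic shifts and under $x\mapsto-x$. We may therefore assume that at most two of the $x_k$ are positive. If none is, the quantity is zero. Three cases remain.

* *Only $x_1$ is positive.* Then $r\ge\max\{0,w-x_1\}$. If $w\le x_1$, the last two terms of (i) are nonnegative. If $w>x_1$, their sum is at least $\frac12w(w-x_1)\ge0$. Hence $T_1\ge x_2x_4\ge0$.
* *Only $x_1,x_3$ are positive.* Then (ii) is at least $s\,x_2x_4\ge x_1x_2x_4\ge0$.
* *Only $x_1,x_2$ are positive.* Then (iii) is nonnegative.

This proves $\mathcal Q(f)\ge0$.

Now let $x_2=x_4$, and let $y$ lie strictly between $x_1$ and $x_2$. After a sign change if necessary, one of the first two cases applies. It gives

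$$\mathcal Q(-|\cdot-y|)\ge2|x_1-y|(x_2-y)^2 .$$

Inserting this in (19) and integrating proves the second claim. ∎

**Proposition 5.** *For every positive grid function $u$ and $0\le\theta\le1$,*

$$\begin{aligned}\frac3{1+\theta}\sum_iLu_i\,L(u^{1+\theta})_i\ge{}&\sum_iu_i^\theta\Big[(Lu_i)^2+\sum_\mu(L_\mu u_i)^2\Big]\\&+\frac{\theta(1-\theta)}{48}\sum_{i,\nu}\frac{(u_{i+\nu}-u_i)^4}{\max(u_i,u_{i+\nu})^{2-\theta}}.\end{aligned}\tag{20}$$

*Proof.* Apply Lemma 4 with $f(x)=x^\theta$ to

$$(x_1,x_2,x_3,x_4)=(u_i,\,u_{i+\nu},\,u_{i+\nu+\nu'},\,u_{i+\nu'}).$$

Sum over $i$ and all ordered pairs $(\nu,\nu')$, and divide by $4$.

Write $D_\nu u_i=u_{i+\nu}-u_i$. Then $w=D_\nu D_{\nu'}u_i$ and $\sum\epsilon_kG(x_k)=D_\nu D_{\nu'}G(u)_i$. After two summations by parts, the first term of $\mathcal Q$ gives the left side of (20).

Each of the four terms $f(x_k)P_k$ contributes $\frac14\sum_iu_i^\theta(Lu_i)^2$. The terms $\frac12f(x_k)w^2$ together contribute

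$$\tfrac12\sum_{i,\nu,\nu'}u_i^\theta(D_\nu D_{\nu'}u_i)^2\ge\sum_{i,\mu}u_i^\theta(L_\mu u_i)^2,$$

where we kept only the pairs $\nu'=-\nu$. Finally, $\nu'=\nu$ gives $x_2=x_4$, and the second bound in Lemma 4 yields the last term of (20). ∎

**Proof of Theorem 2.** Multiplying (3) by $-h^{d-2}Lu_i$ and summing gives the energy production. The implicit Euler inequality follows from convexity of $E^h$.

The mean $m_\gamma(x,y)$ is the average of $r^\beta$ between $x$ and $y$, with density proportional to $r^{\gamma-\beta-2}$. Its derivative in $\gamma$ is the covariance of $r^\beta$ and $\log r$, which is nonnegative. Thus $m^-\le m_\gamma\le m^+$ for $3/2\le\gamma\le3$. By the choice of $M_{ij}$ in (B),

$$F_{ij}\big(s'_\alpha(u_j)-s'_\alpha(u_i)\big)\le m_\gamma V_{ij}\big(s'_\alpha(u_j)-s'_\alpha(u_i)\big)=V_{ij}\,\frac{u_j^{\gamma-1}-u_i^{\gamma-1}}{\gamma-1}.$$

Summation by parts gives

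$$\mathcal P_\alpha\ge\frac{h^{d-4}}{\gamma-1}\sum_iLu_i\,L(u^{\gamma-1})_i.\tag{21}$$

If $2\le\gamma\le3$, put $v=u$ and $\theta=\gamma-2$. If $3/2\le\gamma<2$, put $v=u^{\gamma-1}$ and $1+\theta=1/(\gamma-1)$. In both cases $\theta\in[0,1]$, and the sum in (21) is $\sum Lv\,L(v^{1+\theta})$. It is nonnegative by (20).

In both cases we also have $u^{\gamma/2}=v^{r}$ with $r=1+\theta/2$. Homogeneity and Taylor's formula give

$$|y^r-x^r-rx^{r-1}(y-x)|\le C\max(x,y)^{r-2}(y-x)^2\qquad(x,y>0).$$

Hence, for $0<\theta<1$, the right side of (20), written for $v$, controls $\sum_{i,\mu}(L_\mu(v^r)_i)^2$. For $\theta=0$ this is immediate. This proves (6). ∎

## 6. Proof of Theorem 3

We identify grid functions with piecewise constant functions. Write $\partial_\nu=D_\nu/h$ and $\Delta_h=L/h^2$. Let $U$ be the maximum of $u_h$ over a site and its neighbours. Test functions are discretized by cell averages.

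For $\alpha>0$ and $s_\alpha(u_0)\in L^1$, the initial entropy $S_\alpha^h(u^0)$ is bounded. This follows from Jensen's inequality and $s_\alpha(x+h)\le C(1+s_\alpha(x))$.

**Lemma 6.** *Let $\gamma>0$, $q>\max\{1,\gamma\}$ and $w_h=u_h^{\gamma/2}$. Suppose that $u_h$ is bounded in $L^q(Q)$, that each $h^{-2}L_\mu w_h$ is bounded in $L^2(Q)$, and that*

$$\sum_n\Big|\int(u^n-u^{n-1})\varphi\,dx\Big|\le C\|\varphi\|_{C^2(\mathbb T^d)} .$$

*Then, along a subsequence, $u_h$ and its translates by $h\nu$ converge to some $u$, almost everywhere and in $L^r$ for $r<q$. Moreover, $w=u^{\gamma/2}\in L^2(0,T;H^2)$, $\Delta_hw_h\rightharpoonup\Delta w$ in $L^2$, and $\partial_\nu w_h\to\nu\cdot\nabla w$ in $L^2$ and almost everywhere.*

*Proof.* The functions $w_h$ are bounded in $L^2$, and

$$\int_Q|\partial_{\pm e_\mu}w_h|^2=-\int_Qw_h\,h^{-2}L_\mu w_h.\tag{22}$$

So a spatial translation by $y$ changes $w_h$ by $O(|y|+h)$ in $L^2$. The family $u_h$ is equi-integrable, and $w\mapsto w^{2/\gamma}$ is uniformly continuous on bounded sets. Hence the same translation changes $u_h$ by $o(1)$ in $L^1$ as $|y|+h\to0$.

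For a fixed spatial mollifier, the mollified $u_h$ are bounded in $BV(Q)$ by the last hypothesis. Together, these facts make $u_h$ precompact in $L^1(Q)$. This gives the first assertion, and also $w_h\to w$ in $L^2$.

The bounded difference quotients converge weakly to the corresponding derivatives of $w$. On the torus, $L^2$ bounds on all $\partial_\mu^2w$ give $w\in L^2(0,T;H^2)$. Passing to the limit in (22) gives convergence of the norms of $\partial_\nu w_h$, and hence their strong convergence. ∎

### Part (a)

**Bounds.** Put $\Xi=h^{-2}\big(|z|+\sum_\nu\xi_\nu^2\big)$. Since $k(\alpha)>0$, inequalities (4), (5) and (12) bound $u_h^{\gamma/2}\Xi$ in $L^2(Q)$.

We claim that $\Theta=U^{\gamma/2}\Xi$ is bounded in $L^2(Q)$ as well. Where $U\le3u_i$, this is clear. Otherwise the maximum is attained at a neighbour $j$ with $\xi_{ij}>1$. Then $\Xi_i\le Ch^{-2}\le C\Xi_j$, so $\Theta_i\le Cu_j^{\gamma/2}\Xi_j$. This proves the claim.

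For $r>0$, homogeneity and Taylor's formula give

$$|u_j^r-u_i^r|+|\bar u_{ij}^r-u_i^r|\le CU^r|\xi_{ij}|,\qquad|u_j^r-u_i^r-ru_i^r\xi_{ij}|\le CU^r\xi_{ij}^2 .$$

Therefore $h^{-2}L_\mu(u_h^{\gamma/2})$ is bounded in $L^2$, and $\partial_\nu(u_h^{\gamma/4})$ is bounded in $L^4$.

We use the Gagliardo–Nirenberg inequality

$$\int v^{4+4s/d}\le C\|\nabla v\|_4^4\Big(\int v^s\Big)^{4/d}+C\Big(\int v^s\Big)^{4/s+4/d}\qquad(v\ge0,\ s>0).$$

Apply it with $s=4/\gamma$ to the multilinear interpolant of $u_h^{\gamma/4}$. Its Lebesgue (quasi-)norms are uniformly equivalent to the discrete ones. By mass conservation, $u_h$ is bounded in $L^q(Q)$ with $q=\gamma+4/d$.

Set $\ell=\beta+1$. The assumptions on $\alpha$ give

$$q>\max\{1,\gamma\},\qquad0<4\ell-3\gamma<q,\qquad0<2\ell-\gamma<q.\tag{23}$$

The third statement holds because $2\ell-\gamma$ is the average of $4\ell-3\gamma$ and $\gamma$.

**The discrete weak form.** By (13), $\int(u^n-u^{n-1})\varphi\,dx=\tau\int G_h\,dx$, where

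$$G_h=-u_i^\ell\frac{X_i}{h^2}\Delta_h\varphi+\sum_\nu\partial_\nu\varphi\Big[-\frac{X_i}{h^2}\,\frac{\bar u^\ell-u_i^\ell}h+\bar u^\ell\,\frac{\xi_\nu}{2h}\,\frac{Y_i}{h^2}-\frac\kappa2\,\bar u^\ell\,\frac{\xi_\nu^5}{h^3}\Big]$$

and $\bar u=\bar u_{i,i+\nu}$. Consequently,

$$|G_h|\le C\|\varphi\|_{C^2}\big(U^{\ell-\gamma/2}\Theta+U^{\ell-3\gamma/4}\Theta^{3/2}\big).\tag{24}$$

By (23) and Hölder's inequality, $G_h$ is bounded in $L^{1+\delta}(Q)$ for some $\delta>0$. Thus Lemma 6 applies. Together with the bounds above, it gives a limit $u\in L^q$ with the stated regularity. The same Hölder estimate shows that the last integrand in (7), which we call $G$, is integrable.

For time-dependent $\varphi$, use $\varphi((n-1)\tau)$ in step $n$. Summation over $n$ gives

$$\int_Q(u_h\partial_t\varphi+G_h)+\int u^0\varphi(0)=0 .$$

It remains to show that $\int_QG_h\to\int_{\{u>0\}}G$.

**The limit.** On $\{u=0\}$, both powers of $U$ in (24) have positive exponents. By (23), they tend to zero there in $L^2$ and $L^4$, respectively. Hence $G_h\to0$ in $L^1(\{u=0\})$.

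By Egorov's theorem, $\{u>0\}$ is exhausted in measure by sets $E$ on which $u$, $1/u$ and $\nabla w$ are bounded and the almost everywhere limits of Lemma 6 are uniform. On such a set, $\xi_\nu/h\to\nu\cdot\nabla\log u$ uniformly, and

$$\frac{\Delta_hw_h}{w_h}=\frac\gamma{2h^2}\sum_\nu\xi_\nu+\frac{\gamma^2}{8h^2}\sum_\nu\xi_\nu^2+O(h).$$

It follows that $h^{-2}\sum_\nu\xi_\nu\rightharpoonup\Delta\log u$ in $L^2(E)$. Hence $X_i/h^2\rightharpoonup X$ and $Y_i/h^2\rightharpoonup Y$ in $L^2(E)$.

Their coefficients in $G_h$ converge uniformly on $E$. In particular, $(\bar u^\ell-u_i^\ell)/h\to\frac\ell2u^\ell\,\nu\cdot\nabla\log u$. The term containing $\kappa$ is $O(h^2)$ there. Thus $\int_EG_h\to\int_EG$. Equi-integrability of $G_h$ now gives (7). ∎

### Part (b)

The initial energies are bounded because $u_0\in H^1$. The energy inequality bounds $\partial_\nu u_h$ in $L^\infty(0,T;L^2)$ and $h^{-3}\sqrt M\,V$ in $L^2(Q)$. Since $d\le3$, $u_h$ is bounded in $L^6(Q)$.

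Let $J_h$ have components $h^{-3}F_{i,i+e_\mu}$. Since $M\le U^\beta$ and $\beta<3$, $J_h$ is bounded in $L^{4/3}(Q)$.

For $\max\{3/2,\beta\}<\gamma<3$ we have $0<\alpha<3$, so the initial entropy is bounded. By (4) and (6), Lemma 6 applies with $q=6$ for each such $\gamma$. This gives the convergence and regularity assertions.

Along a subsequence $J_h\rightharpoonup J$, and the discrete continuity equation passes to the limit together with its initial datum. On $\{u=0\}$, we have $\sqrt M\le U^{\beta/2}\to0$ in $L^2$. Hence $J=0$ there.

To prove (8), fix $\max\{2,\beta\}<\gamma<3$. Put $\chi_i=\chi(u_i)$ and $B_i=\chi_i\Delta_hu_i$. By (20) and (21), $B$ is bounded in $L^2(Q)$. With $g(w)=w^{2/\gamma}$, Taylor's formula gives

$$\Delta_hu_i=g'(w_i)\Delta_hw_i+\sum_\nu g_2(w_i,w_{i+\nu})(\partial_\nu w_i)^2 .$$

The remainder coefficient $g_2(x,y)$ is continuous and bounded for $x$ in a compact subset of $(0,\infty)$ and $y\ge0$, and $g_2(x,x)=g''(x)/2$. Lemma 6 therefore identifies the weak $L^2$ limit of $B$ as $\chi(u)\Delta u$. It also gives $\partial_\nu\chi(u_h)\to\nu\cdot\nabla\chi(u)$ strongly in $L^2$.

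For $j=i+e_\mu$, we have the exact identity

$$\frac{\chi_i\chi_j}{M_{ij}}\,\frac{F_{ij}}{h^3}=\frac{\chi_jB_j-\chi_iB_i}h-(B_i+B_j)\,\frac{\chi_j-\chi_i}h .$$

The factor $\chi_i\chi_j/M_{ij}$ is bounded and converges almost everywhere to $\chi(u)^2u^{-\beta}$. Passing to the limit in distributions gives (8). ∎

## References

1. M. Braukhoff, A. Jüngel, *Entropy-dissipating finite-difference schemes for nonlinear fourth-order parabolic equations*, arXiv:2001.03742.
2. E. Beretta, M. Bertsch, R. Dal Passo, *Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation*, Arch. Rational Mech. Anal. 129 (1995).
3. A. Bertozzi, M. Pugh, *The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions*, Comm. Pure Appl. Math. 49 (1996).
4. R. Dal Passo, H. Garcke, G. Grün, *On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions*, SIAM J. Math. Anal. 29 (1998).
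5. A. Jüngel, D. Matthes, *An algorithmic construction of entropies in higher-order nonlinear PDEs*, Nonlinearity 19 (2006).
6. A. Jüngel, D. Matthes, *The Derrida–Lebowitz–Speer–Spohn equation: existence, nonuniqueness, and decay rates of the solutions*, SIAM J. Math. Anal. 39 (2008).
7. L. Zhornitskaya, A. Bertozzi, *Positivity-preserving numerical schemes for lubrication-type equations*, SIAM J. Numer. Anal. 37 (2000).
8. G. Grün, M. Rumpf, *Nonnegativity preserving convergent schemes for the thin film equation*, Numer. Math. 87 (2000).
9. G. Grün, *On the convergence of entropy consistent schemes for lubrication type equations in multiple space dimensions*, Math. Comp. 72 (2003).
10. J. Fischer, D. Matthes, *The waiting time phenomenon in spatially discretized porous medium and thin film equations*, arXiv:1911.04185.
11. G. Grün, L. Klein, *Existence of nonnegative energy-dissipating solutions to a class of stochastic thin-film equations under weak slippage: Part I*, arXiv:2406.08449.
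12. D. Matthes, E.-M. Rott, G. Savaré, A. Schlichting, *A structure preserving discretization for the Derrida–Lebowitz–Speer–Spohn equation based on diffusive transport*, arXiv:2312.13284.
13. D. Matthes, A. Schlichting, *The confined discrete DLSS equation: gradient flow structure and long-time asymptotics*, arXiv:2611.34197.
14. J. Maas, D. Matthes, *Long-time behavior of a finite volume discretization for a fourth order diffusion equation*, Nonlinearity 29 (2016).
15. R. Bailo, J. A. Carrillo, S. Kalliadasis, S. P. Perez, *Unconditional bound-preserving and energy-dissipating finite-volume schemes for the Cahn–Hilliard equation*, arXiv:2105.05351.
16. E. Tadmor, *The numerical viscosity of entropy stable schemes for systems of conservation laws. I*, Math. Comp. 49 (1987).
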